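\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\De}{\Delta}
\newcommand{\vphi}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[A short proof of the invariance of plurigenera for g-pairs]{A short proof of the invariance of plurigenera for generalized polarized pairs with abundant nef parts}
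\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the extension theorems of Li and Wang, and their invariance of plurigenera for generalized polarized pairs, directly from the Ohsawa--Takegoshi theorem on Stein manifolds. All sections are constructed on the smooth locus of the given family, and the only information needed about the singularities of the total space is normality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\to\De$ be a projective family over the unit disc. When the family is smooth, Siu proved that all fibers have the same plurigenera (see \cite{Siu98, Siu02}). P\u aun shortened the proof and allowed a twist by a line bundle with a singular metric (see \cite{Pau07}), and Takayama treated singular fibers (see \cite{Tak07}).

The canonical bundle formula leads to the same problem for generalized polarized pairs $(X,B+M)$ whose nef part is abundant (see \cite{Amb05, BZ16}). Li and Wang solved it by means of two extension theorems. The first involves an ideal sheaf $\Gg_m(h)$, which can be larger than the multiplier ideal sheaf of $h$ (see Definition \ref{def: G}).

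\begin{theorem}[{\cite[Theorem 1.1]{LW22}}]\label{thm: analytic}
Let $\pi:X\to\De$ be a projective contraction such that $X$ and the fiber $X_0$ have canonical singularities. Let $L$ be a Cartier divisor on $X$, with a metric $h$ of non-negative curvature current whose restriction to $X_0$ is well-defined. Then for all $m\in\Nn$, every element of
\[
H^0(X_0,\Oo_{X_0}(mK_{X_0}+L|_{X_0})\otimes\Gg_m(h|_{X_0}))
\]
extends over $X$.
\end{theorem}

The second has purely algebro-geometric hypotheses.

\begin{theorem}[{\cite[Theorem 1.2]{LW22}}]\label{thm: gpair}
Let $\pi:X\to\De$ be a projective contraction, and let $(X,B+M)$ be a generalized polarized pair over $\De$ with abundant nef part. Suppose that its restriction $(X_0,B_0+M_0)$ to the fiber $X_0$ is g-canonical. If $m\in\Nn$ and $mM$ is Cartier, then every element of
\[
H^0(X_0,\Oo_{X_0}(m(K_{X_0}+M|_{X_0})))
\]
extends over $X$.
\end{theorem}

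\begin{corollary}[{\cite[Corollary 1.3]{LW22}}]\label{cor: invariance}
In Theorem \ref{thm: gpair}, suppose that the restriction $(X_t,B_t+M_t)$ is g-canonical for all $t\in\De$. Then $h^0(X_t,\Oo_{X_t}(m(K_{X_t}+M|_{X_t})))$ does not depend on $t$.
\end{corollary}

The purpose of this paper is to give a simpler proof of these three results. We obtain them from one statement, in which the metric and the section only have to be given on smooth loci.

\begin{theorem}\label{thm: main}
Let $\pi:X\to\De$ be a projective contraction with $X$ normal and $X_0$ reduced and irreducible. Let $\Sigma\supset\Sing X\cup\Sing X_0$ be a closed analytic subset of codimension $\geq2$ in $X$, and set
\[
U=X\setminus\Sigma,\qquad U_0=X_0\cap U.
\]
Let $L$ be a Weil divisor on $X$, and let $h$ be a metric for $L|_U$ of non-negative curvature current whose restriction to $U_0$ is well-defined. Let $m\in\Nn$ and $s\in H^0(U_0,\Oo(mK_{U_0}+L|_{U_0}))$. Suppose that
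\begin{equation}\label{eq: L2}
\int_Y|s|_h^2\,dV_Y^{1-m}<\infty
\end{equation}
for some resolution $Y\to X_0$ and some smooth positive volume form $dV_Y$ on $Y$. Then $s$ extends over $X$.
\end{theorem}

In \cite{LW22}, sections are extended on a resolution of $X$. This takes three preparations. First, a given resolution of $X_0$ is dominated by one lying in a resolution of $X$. The new central fiber is in general reducible and non-reduced, so P\u aun's argument is combined with a lemma of \cite{Tak07}, and the restriction maps on the two models are compared. Second, in Theorem \ref{thm: gpair}, the theorem of \cite{Kaw99} on deformations of canonical singularities is used to show that $X$ is canonical near $X_0$. Third, the metric for the nef part is pushed forward to the singular space $X$, and its pull-back is analyzed with the negativity lemma.

None of these steps occurs here. The reason is that a proper analytic subset of $X_0$ has codimension $\geq2$ in $X$, so it may be added to $\Sigma$ at no cost. We can then regard $U_0$ as an open subset of $Y$. We can also identify a very ample line bundle on $Y$ with some $\Oo(d)$ over $U_0$, in such a way that its sections become homogeneous polynomials. Polynomials are already defined on $X$, and this is all that is needed to start P\u aun's induction. The induction then takes place on $U$, where the central fiber is smooth. The model $Y$ serves only to show that finitely many integrals converge.

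The induction and the passage to a limit metric are due to Siu and P\u aun \cite{Siu02, Pau07} (see also the accounts in \cite{Var08, Ber10, Dem12}). We carry them out in full, and quote no extension theorem for pluricanonical forms. Applying the Ohsawa--Takegoshi theorem on a Stein Zariski open set is also a known device (see \cite{Siu02, BP08}). From \cite{LW22} we keep the comparison of integrals on different resolutions, and the use of Kodaira's lemma with a multiple of the fiber subtracted.

Among related results, \cite{FS20} treats generalized pairs under a bigness assumption, and \cite{FLR26} extends Corollary \ref{cor: invariance} to Moishezon families along the lines of \cite{LW22}. Smooth K\"ahler families are treated in \cite{LPWZ26} and, with a twist, in \cite{QZZ26}. We do not use these works.

The paper is organized as follows. Section \ref{sec: 2} fixes the notation and recalls generalized polarized pairs. Sections \ref{sec: 3} and \ref{sec: 4} verify \eqref{eq: L2} in the situations of Theorem \ref{thm: analytic} and Theorem \ref{thm: gpair} respectively. Section \ref{sec: 5} proves Theorem \ref{thm: main} and deduces the other statements.

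\section{Families and generalized polarized pairs}\label{sec: 2}

\subsection{Notation and conventions}\label{subsec: notation}
We write $\Nn$ for the positive integers and use additive notation for line bundles. A contraction is a surjective morphism with connected fibers, and a resolution is a proper modification with smooth source. A proper morphism $\pi:X\to\De$ is projective if, over each relatively compact open set $\De'\subset\De$, it factors through a closed embedding into some $\Pp^N\times\De'$. The coordinate of $\De$ and its pull-backs are denoted by $t$. Fibers are scheme-theoretic, so $X_0=\di(t)$. Shrinking $\De$ means replacing it by a smaller disc centered at $0$.

Let $L$ be a Weil divisor on a normal complex space $X$. The sheaf $\Oo_X(mK_X+L)$ is coherent and reflexive. In particular, its sections extend uniquely across analytic subsets of codimension $\geq2$.

We use resolution of singularities and Hironaka's Chow lemma (see \cite{Hir75}) in the following form: finitely many resolutions of a projective variety are always dominated by a single resolution whose source is a projective manifold.

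\subsection{Restriction to a fiber}
Let $X,L,U,U_0$ be as in Theorem \ref{thm: main}. Then $U$ and $U_0$ are connected manifolds, and $dt$ has no zero along $U_0$. We identify $K_{U_0}$ with $K_U|_{U_0}$ by $\omega\mapsto\omega\wedge dt$. A section of $mK_{U_0}+L|_{U_0}$ \emph{extends over $X$} if it is the restriction of an element of
\[
H^0(U,\Oo(mK_U+L))=H^0(X,\Oo_X(mK_X+L)).
\]
By continuity, this property is not affected by enlarging $\Sigma$. Since $X_0$ is a Cartier divisor, $X$ is smooth at each smooth point of $X_0$. For normal $X_0$, we therefore recover the notion of extension used in \cite[\S5.4]{LW22}.

\begin{lemma}\label{le: shrink}
A section which extends after shrinking $\De$ extends over $X$.
\end{lemma}
\begin{proof}
The sheaf $\Ff=\pi_*\Oo_X(mK_X+L)$ is coherent by Grauert's theorem, so $H^0(\De,\Ff)\to\Ff_0/t\Ff_0$ is surjective by Cartan's Theorem B. The restriction of a germ in $\Ff_0$ to $U_0$ depends only on its class modulo $t\Ff_0$.
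\end{proof}

\subsection{Generalized polarized pairs and adjunction}\label{subsec: gpair}
We follow the conventions of \cite[\S2]{LW22}. For a projective morphism $Z\to\De$, a $\Qq$-Cartier divisor $H$ on $Z$ is nef$/\De$ if there is an ample$/\De$ Cartier divisor $A_Z$ with $H+\delta A_Z$ ample$/\De$ for all $\delta\in\Qq_{>0}$. It is big$/\De$ if it is big on a general fiber.

\begin{definition}
A \emph{generalized polarized pair} (g-pair) $(X,B+M)$ over $\De$ is given by a projective morphism $X\to\De$, a projective modification $f:X'\to X$ of normal spaces, a $\Qq$-divisor $B\geq0$ on $X$, and a nef$/\De$ $\Qq$-Cartier divisor $M'$ on $X'$. Here $M=f_*M'$, and $K_X+B+M$ is required to be $\Qq$-Cartier. The nef part is \emph{abundant} if $M'\sim_\Qq g^*H$ for a proper contraction $g:X'\to Z$ over $\De$ and a nef and big$/\De$ $\Qq$-Cartier divisor $H$ on $Z$.
\end{definition}

Line bundles on $\De$ are trivial, so we need not distinguish $\sim_\Qq$ from its relative version.

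The restriction $(X_0,B_0+M_0)$ is defined when $X_0$ is normal and is not a component of $B$. Replace $X'$ by a log resolution and $M'$ by its pull-back, so that the strict transform $Y$ of $X_0$ is smooth, and let $f_0:Y\to X_0$ be the induced resolution. Define $B'$, with $f_*B'=B$, by
\[
K_{X'}+Y+B'+M'=f^*(K_X+X_0+B+M).
\]
With $B_Y=B'|_Y$, adjunction gives
\begin{equation}\label{eq: adjunction}
K_Y+B_Y+M'|_Y=f_0^*\bigl((K_X+X_0+B+M)|_{X_0}\bigr),
\end{equation}
and $B_0,M_0$ are the push-forwards of $B_Y,M'|_Y$. This g-pair is \emph{g-canonical} if all prime divisors over $X_0$, exceptional or not, have non-negative discrepancy. A prime divisor $D\subset Y$ has discrepancy $-\mult_DB_Y$. Thus the g-canonical condition implies $B_Y\leq0$, and we use nothing else about it.

\section{Metrics and the integrability condition}\label{sec: 3}

\subsection{Weights and volume forms}
A metric $h$ for a line bundle $E$ on a connected manifold is written in local frames as $|v|_h=|v|e^{-\vphi}$, and $\vphi$ is called a weight for $E$. Non-negative curvature current means that $\vphi$ is plurisubharmonic (psh). In this case, the restriction to a connected submanifold is well-defined if $\vphi\not\equiv-\infty$ there.

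For a finite tuple $F$ of holomorphic sections of a line bundle, $|F|^2$ denotes the sum of the squared absolute values of their coefficients in a local frame. Canonical bundles are always trivialized by local coordinates. If $F$ is a nonzero tuple of sections of $E$, then $\log|F|$ is a psh weight for $E$. If $F$ is a tuple of sections of $K+E$ and $\vphi$ is a weight for $E$, then $|F|^2e^{-2\vphi}$ transforms like a volume form, so its integral is intrinsically defined.

In the same way, if $s$ is a section of $mK+E$, then $|s|_h^2=|s|^2e^{-2\vphi}$ transforms like the $m$-th power of a volume form. This gives the meaning of \eqref{eq: L2}, where one integrates over the dense Zariski open set on which $Y$ and $U_0$ agree.

Let $\nu:Y\to W$ be a morphism between two resolutions of $X_0$. By compactness, $\nu^*dV_W\leq C\,dV_Y$ for some constant $C$. Hence, on their common open set,
\begin{equation}\label{eq: monotone}
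|s|_h^2\,dV_Y^{1-m}\leq C^{m-1}|s|_h^2\,dV_W^{1-m}.
\end{equation}
So \eqref{eq: L2} does not depend on the volume form, and it persists on higher resolutions.

\subsection{Sections with coefficients in $\Gg_m(h)$}
Consider the situation of Theorem \ref{thm: analytic}, and let $\vphi$ be the weight of $h|_{X_0}$. Choose $\ell\in\Nn$ with $\ell K_{X_0}$ Cartier, and a local generator $\omega$ of $\Oo(\ell K_{X_0})$. For a resolution $\mu:W\to X_0$ with local coordinates $w_i$, define $|J(\mu)|$ by $\mu^*\omega=J(\mu)^\ell(dw_1\wedge\cdots\wedge dw_n)^{\otimes\ell}$.

\begin{definition}[{\cite[\S5.3]{LW22}}]\label{def: G}
A germ $\alpha\in\Oo_{X_0,x}$ belongs to $\Gg_m(h|_{X_0})$ if there is a resolution $\mu:W\to X_0$, which may depend on $\alpha$, such that $|\mu^*\alpha|^2|J(\mu)|^{2m}e^{-2\mu^*\vphi}$ is locally integrable on the preimage of a neighborhood of $x$.
\end{definition}

\begin{lemma}[{cf. \cite[\S5.4]{LW22}}]\label{le: G}
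Let $s$ be the section of $\Oo_{X_0}(mK_{X_0}+L|_{X_0})$ defined by an element of the space in Theorem \ref{thm: analytic}. Then $s$ satisfies \eqref{eq: L2}.
\end{lemma}
\begin{proof}
Near any $x\in X_0$, after trivializing $L$, we have a finite sum $s=\sum\alpha_i\sigma_i$ with $\alpha_i\in\Gg_m(h|_{X_0})_x$ and $\sigma_i\in\Oo(mK_{X_0})_x$. Let $\mu_i:W_i\to X_0$ be a resolution for $\alpha_i$ as in Definition \ref{def: G}. Since $\sigma_i^\ell$ is a holomorphic multiple of $\omega^m$, we have $|\mu_i^*\sigma_i|=O(|J(\mu_i)|^m)$ locally on $W_i$. As $\mu_i$ is proper, $|\alpha_i\sigma_i|_h^2\,dV_{W_i}^{1-m}$ is integrable over a neighborhood of $x$. Cover $X_0$ by finitely many such neighborhoods, let $Y$ dominate all the $W_i$ that occur, and apply \eqref{eq: monotone} to each summand.
\end{proof}

\section{A metric for the abundant nef part}\label{sec: 4}

Theorem \ref{thm: main} asks for a metric only outside a set of codimension $\geq 2$. Outside such a set, $X'$ and $X$ are the same space and $M'$ and $M$ are the same divisor.

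\begin{proposition}\label{prop: metric}
In the situation of Theorem \ref{thm: gpair}, set $L=mM$. After shrinking $\De$, there exist $\Sigma$ and $h$ as in Theorem \ref{thm: main} such that every $s\in H^0(X_0,\Oo_{X_0}(m(K_{X_0}+M|_{X_0})))$ satisfies \eqref{eq: L2}.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{subsec: gpair}. Let $\Sigma$ be the union of $\Sing X$, $\Sing X_0$, and the locus over which $f$ is not an isomorphism. It has codimension $\geq2$ because $X$ is normal. We regard $U$ as an open subset of $X'$, so that $U_0=Y\cap U$.

We first construct $h$. There is $p\in\Nn$ such that $pH$ is Cartier and $pH-A_Z$ has a nonzero section. Indeed, by Kodaira's lemma some $p$ has this property on uncountably many fibers. The direct image of $\Oo(pH-A_Z)$ on $\De$ then has positive rank, and Cartan's Theorem A applies. Pulling back by $g$, we get
\[
pM'\sim_\Qq g^*A_Z+G
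\]
with $G\geq0$ an integral divisor on $X'$. Replace $G$ by $G-(\mult_YG)\di(t)$. Now $Y\not\subset\Supp G$, and $G$ is still effective on $U$, since $\di(t)|_U=U_0$.

Let $\gamma$ denote a local meromorphic equation of $G$. As $Y$ is compact and $Y\not\subset\Supp G$, we can fix a rational number $0<\ep<1/p$ such that $|\gamma|^{-2m\ep}$ is locally integrable everywhere on $Y$. We have
\[
M'-\ep G\sim_\Qq g^*\bigl((1-p\ep)H+\ep A_Z\bigr),
\]
and the divisor in parentheses is ample$/\De$. So after shrinking $\De$, for a sufficiently divisible $r\in\Nn$, the line bundle $rm(M'-\ep G)$ has a tuple of sections $\tau$ without common zeros. Set
\[
\vphi=\tfrac1r\log|\tau|+m\ep\log|\gamma|.
\]
Then $r\vphi$ is a weight for $rmM'$. Hence $\vphi$ defines a metric $h$ for $L|_U=mM'|_U$. It is psh on $U$ and not identically $-\infty$ on $U_0$.

We now check \eqref{eq: L2}. We may assume that $r$ makes $N=rm(K_X+X_0+B+M)$ Cartier and $rmB'$ integral. Since $B\geq0$ and $X_0\not\subset\Supp B$, the power $s^r$ is a holomorphic section of $N|_{X_0}$ on the smooth locus of $X_0$, and hence on $X_0$ by normality. By \eqref{eq: adjunction} and $B_Y\leq0$, its pull-back to $Y$ is a section of
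\[
\Oo_Y(rm(K_Y+B_Y+M'|_Y))\subset\Oo_Y(rm(K_Y+M'|_Y)).
\]
In other words, $s^r|_{U_0}$ extends holomorphically to $Y$ as a section of $rm(K_Y+M'|_Y)$. In frames of $K_Y$ and $rmM'$ near any point of $Y$, we obtain
\[
|s|_h^2=\bigl(|s^r|/|\tau|\bigr)^{2/r}\,|\gamma|^{-2m\ep}=O(|\gamma|^{-2m\ep}).
\]
This is integrable by the choice of $\ep$.
\end{proof}

\section{Extension of sections and invariance of plurigenera}\label{sec: 5}

\subsection{The Ohsawa--Takegoshi theorem on the smooth locus}
We use the following standard form of the theorem of \cite{OT87}.

\begin{theorem}[{see \cite[Theorem 3.1]{Siu02}}]\label{thm: OT}
There is an absolute constant $C_0$ with the following property. Let $V$ be a Stein manifold, and let $t$ be a holomorphic function on $V$ with $|t|<1$ and with $dt\neq0$ at each point of $V_0=\{t=0\}$. Let $E$ be a line bundle on $V$ with a psh weight $\kappa$ whose restriction to $V_0$ is well-defined. Then for each $u\in H^0(V_0,\Oo(K_{V_0}+E))$ with $\int_{V_0}|u|^2e^{-2\kappa}<\infty$, there is $F\in H^0(V,\Oo(K_V+E))$ such that
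\[
F|_{V_0}=u\wedge dt,\qquad\int_V|F|^2e^{-2\kappa}\leq C_0\int_{V_0}|u|^2e^{-2\kappa}.
\]
\end{theorem}

\begin{lemma}\label{le: OT}
Let $U$ be as in Theorem \ref{thm: main}. After one shrinking of $\De$, which depends only on $\pi$ and $\Sigma$, Theorem \ref{thm: OT} holds with $U$ in place of $V$. It also holds for tuples $u$ and $F$.
\end{lemma}
\begin{proof}
Shrink $\De$ so that $X\subset\Pp^N\times\De$, and so that the ideal sheaf of $\Sigma$, twisted by $\Oo(e)$ for some $e\in\Nn$, is globally generated on $\Pp^N\times\De$. This is possible by the relative form of Serre's theorem (see \cite[Chapter IV]{BS76}). Choose a section $Q$ of $\Oo(e)$ which vanishes on $\Sigma$ but not identically on $X_0$. Then $V=X\setminus\{Q=0\}$ is contained in $U$. It is Stein, because the functions $z^\alpha/Q$ with $|\alpha|=e$, together with $t$, give a closed embedding into some $\Cc^{N'}\times\De$.

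Apply Theorem \ref{thm: OT} on $V$. As $\kappa$ is locally bounded above on $U$, the section $F$ is square integrable near each point of $U$. Hence it extends holomorphically across $U\cap\{Q=0\}$. It restricts to $u$ on all of $U_0$ by continuity. For a tuple, extend each entry and add the estimates.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
We may assume that $s\neq0$ and, by \eqref{eq: monotone}, that $Y$ is projective. By Lemma \ref{le: shrink}, we may shrink $\De$ and assume that $X\subset\Pp^N\times\De$. Let $\vphi$ be the weight of $h$.

\medskip
\noindent\emph{Step 1. Sections on the central fiber.}
Choose a line bundle $A_Y$ on $Y$ so ample that, for $0\leq j<m$, the bundle $jK_Y+A_Y$ has a tuple of sections $u_j$ without common zeros. Write $u_0=(a_0,\ldots,a_q)$ with $a_0\neq0$. The quotients $a_i/a_0$ are rational functions on $Y$, hence on $X_0\subset\Pp^N$. Taking a common denominator, we have
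\[
a_i/a_0=(P_i/P_0)|_{X_0}
\]
for homogeneous polynomials $P_0,\ldots,P_q$ of one degree $d$, with $P_0|_{X_0}\neq0$. We view $P=(P_0,\ldots,P_q)$ as a tuple of sections of $A=\Oo_X(d)$.

Add to $\Sigma$ the locus over which $Y\to X_0$ is not an isomorphism, the image of $\{a_0=0\}$, and $X_0\cap\{P_0=0\}$. These are proper analytic subsets of $X_0$, so $\Sigma$ still has codimension $\geq2$ in $X$. Now $U_0$ is open in $Y$, and $a_0\mapsto P_0$ is an isomorphism $A_Y|_{U_0}\simeq A|_{U_0}$. Under this identification,
\begin{equation}\label{eq: start}
u_0=P|_{U_0}.
\end{equation}
Shrink $\De$ for the last time, so that Lemma \ref{le: OT} applies to $U$.

Define $u_j$ on $U_0$ for all $j\geq0$ by $u_{j+m}=s\,u_j$. Then $u_j$ is a nonzero tuple of sections of $E_j|_{U_0}$, where
\[
E_j=jK_U+\lfloor j/m\rfloor L+A.
\]
For $j\geq1$, let $\delta_j=1$ if $m$ divides $j$, and $\delta_j=0$ otherwise. Thus $E_j=K_U+E_{j-1}+\delta_jL$. We claim that there is a constant $C_1$ such that
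\begin{equation}\label{eq: fiber bound}
\int_{U_0}\frac{|u_j|^2}{|u_{j-1}|^2}\,e^{-2\delta_j\vphi}\leq C_1\qquad\text{for all }j\geq1.
\end{equation}
The integral is $m$-periodic in $j$, so it suffices to see that it is finite for $1\leq j\leq m$. The frame of $A$ cancels in the quotient, so we may compute with frames of $A_Y$. For $j<m$, the integrand is a smooth volume form on the compact manifold $Y$. For $j=m$, it equals $|s|_h^2\,|u_0|^2/|u_{m-1}|^2$. This is $|s|_h^2\,dV_Y^{1-m}$ times a smooth function on $Y$, and so it is integrable by \eqref{eq: L2}.

\medskip
\noindent\emph{Step 2. Inductive extension.}
We construct tuples $F_j$ of sections of $E_j$ on $U$ with $F_j|_{U_0}=u_j$. By \eqref{eq: start}, we can take $F_0=P$. Given $F_{j-1}$, equip $E_{j-1}+\delta_jL$ with the psh weight $\log|F_{j-1}|+\delta_j\vphi$. Its restriction to $U_0$ is $\log|u_{j-1}|+\delta_j\vphi$. By \eqref{eq: fiber bound} and Lemma \ref{le: OT}, the tuple $u_j$ has an extension $F_j$ with
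\begin{equation}\label{eq: total bound}
\int_U\theta_j\leq C_0C_1,\qquad\text{where}\quad\theta_j=\frac{|F_j|^2}{|F_{j-1}|^2}\,e^{-2\delta_j\vphi}.
\end{equation}

\medskip
\noindent\emph{Step 3. The limit weight.}
Let $\Omega$ be a ball that is relatively compact in a coordinate chart of $U$ on which $L$ and $A$ are trivialized. The product $\theta_1\cdots\theta_{km}$ telescopes. By the inequality of arithmetic and geometric means, almost everywhere on $\Omega$ we have
\[
|F_{km}|^{\frac2{km}}
=|P|^{\frac2{km}}e^{\frac2m\vphi}\,(\theta_1\cdots\theta_{km})^{\frac1{km}}
\leq|P|^{\frac2{km}}e^{\frac2m\vphi}\,\frac{\theta_1+\cdots+\theta_{km}}{km}.
\]
Both $|P|$ and $\vphi$ are bounded above on $\Omega$. So by \eqref{eq: total bound}, the psh functions $|F_{km}|^{2/(km)}$ are bounded in $L^1(\Omega)$ independently of $k$. By the mean value inequality, they are uniformly bounded on compact subsets of $\Omega$. Thus the psh functions $\frac1k\log|F_{km}|$ are locally uniformly bounded above, and the upper semi-continuous regularization
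\[
\psi=\Bigl(\limsup_{k\to\infty}\tfrac1k\log|F_{km}|\Bigr)^*
\]
is psh or identically $-\infty$ (see \cite[\S2.9]{Kli91}).

We have $E_{km}=k(mK_U+L)+A$, and a change of frame of $A$ alters $\frac1k\log|F_{km}|$ locally by $O(1/k)$. Therefore $\psi$ transforms as a weight for $mK_U+L$. On $U_0$ we have $F_{km}=s^ku_0$, and $|u_0|$ has no zeros. Hence
\begin{equation}\label{eq: lower bound}
\psi|_{U_0}\geq\log|s|.
\end{equation}
In particular, as $U$ is connected, $\psi$ is not identically $-\infty$ on any ball.

\medskip
\noindent\emph{Step 4. Extension of $s$.}
Consider the psh weight $\kappa=\frac{m-1}m\psi+\frac1m\vphi$ for $(m-1)K_U+L$. By \eqref{eq: L2}, the function $\eta=|s|_h^2/dV_Y^m$ is integrable with respect to $dV_Y$. By \eqref{eq: lower bound},
\[
\int_{U_0}|s|^2e^{-2\kappa}\leq\int_{U_0}|s|^{\frac2m}e^{-\frac2m\vphi}=\int_Y\eta^{\frac1m}\,dV_Y\leq\int_Y(1+\eta)\,dV_Y<\infty.
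\]
Lemma \ref{le: OT} now extends $s$ to a section of $mK_U+L$ on $U$. Since $X$ is normal and $\Sigma$ has codimension $\geq2$, this is a section of $\Oo_X(mK_X+L)$. \qed

\subsection{Proof of Theorems \ref{thm: analytic}, \ref{thm: gpair} and Corollary \ref{cor: invariance}}
In both theorems $X$ is normal, and $X_0$ is normal and connected, hence reduced and irreducible.

\begin{proof}[Proof of Theorem \ref{thm: analytic}]
By Lemma \ref{le: G}, Theorem \ref{thm: main} applies with $\Sigma=\Sing X\cup\Sing X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gpair}]
By Proposition \ref{prop: metric} and Theorem \ref{thm: main}, each section extends after shrinking $\De$. Lemma \ref{le: shrink} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: invariance}]
This deduction is standard (cf. \cite{Tak07, LW22}). The coherent sheaf $\Ff=\pi_*\Oo_X(mK_X+mM)$ on $\De$ is torsion-free, hence locally free. For $a\in\De$, restriction gives a map
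\[
\Ff_a/(t-a)\Ff_a\longrightarrow H^0(X_a,\Oo_{X_a}(m(K_{X_a}+M|_{X_a}))).
\]
It is surjective by Theorem \ref{thm: gpair}, applied after moving $a$ to $0$ by an automorphism of $\De$. Suppose that $S\in\Ff_a$ restricts to zero. Then $S/(t-a)$ is holomorphic outside $\Sing X\cup\Sing X_a$, which has codimension $\geq2$. Thus $S/(t-a)\in\Ff_a$, and the map is also injective. So for every $a$, the target has dimension equal to the rank of $\Ff$.
\end{proof}

\subsection{Further discussions}
The two main hypotheses of Theorem \ref{thm: gpair} enter only in Proposition \ref{prop: metric}. Abundance gives a metric with arbitrarily mild singularities on $Y$, and the g-canonical condition keeps $s^r$ holomorphic on $Y$. Neither can be omitted (see \cite[\S5.5]{LW22}).

On the other hand, we never used that $mM$ is Cartier at singular points of $X$. Theorem \ref{thm: gpair} and Corollary \ref{cor: invariance} therefore hold whenever $mM$ is an integral Weil divisor, provided that sections of $m(K_{X_t}+M|_{X_t})$ are understood as sections on the smooth locus of $X_t$.

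\end{document}
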